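\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BL}{{\sf BL}}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L^1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title{Sobolev spaces on warped products via planar calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

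\begin{document}
\maketitle

\begin{abstract}
We give elementary proofs of the results of Gigli and Han on the cartesian and warped products of an interval and a metric measure space. We obtain:
\begin{itemize}
\item[-] the description of the Sobolev space and of the minimal weak upper gradient, using only test plans and the chain rule on a Euclidean rectangle;
\item[-] the Sobolev-to-Lipschitz property of the product, assuming only that the base space has the same property.
\end{itemize}
The original route to the second result was the assertion that products inherit the measured-length property. We do not use this assertion, and we show by an example that it is false.
\end{abstract}

\textbf{Keywords}: warped product, Sobolev space, test plan, Sobolev-to-Lipschitz property.

\textbf{MSC2020}: 46E36, 53C23

\tableofcontents

\section{Introduction}

A function on a Euclidean rectangle is Sobolev if and only if it is Sobolev on almost every horizontal and vertical line, with square integrable derivatives. The tensorization problem asks whether the same is true on a product of metric measure spaces, and whether the squared minimal weak upper gradient is the sum of the squared partial ones.

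Positive answers were found in \cite{AGS14b} for ${\rm RCD}(K,\infty)$ factors, and in \cite{APS15} under doubling and Poincar\'e assumptions or under a quadraticity assumption. Gigli and Han \cite{GH18} settled the case in which one factor is an interval $I$ and the other is an arbitrary length space $X$. They also treated warped products $X_w=I\times_wX$, where the formula reads
\begin{equation}\label{eq:main}
|\D f|_{X_w}^2(t,x)=|\partial_tf|^2(t,x)+w_\d^{-2}(t)\,|\D f(t,\cdot)|_X^2(x).
\end{equation}
Their second result is that $X_w$ has the Sobolev-to-Lipschitz property if $X$ is a.e.\ locally doubling and measured-length. Both results enter the volume cone theorem of \cite{DPG16}.

The known proofs of \eqref{eq:main} rest on the density in energy of Lipschitz functions, a deep theorem from \cite{AGS14a}. In \cite{GH18} the cartesian inequality $\geq$ is quoted, in integrated form, from \cite[Proposition 6.18]{AGS14b}. The inequality $\leq$ comes from the density theorem and two successive discretizations, and the warped case is then deduced by comparing distances. Ghinassi, Giri and Negrini \cite{GGN} extend this scheme, up to a multiplicative constant, to a doubling factor with a Poincar\'e inequality. Eriksson-Bique, Rajala and Soultanis prove tensorization theorems for spaces with a weak differentiable structure \cite{ERSa} and for quasi-Hilbertian spaces \cite{ERSb}. The latter paper also derives the cartesian inequality $\geq$, for arbitrary factors, from the density theorem and a curvewise representation of minimal upper gradients.

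\bigskip

Our first contribution is a proof of \eqref{eq:main} which needs none of these tools and treats cartesian and warped products at once (Theorem \ref{thm:main}). It rests on one observation: for almost every curve $\beta$ in $X$, the function
\[
F(t,s):=f(t,\beta_s)
\]
is a classical Sobolev function on a rectangle. Hence it obeys the chain rule along almost every translate of any graph $t=\alpha_s$. Taking for $\alpha$ a zigzag of given slope, and optimizing the slope, gives $\geq$ in \eqref{eq:main}. Taking for $(\alpha,\beta)$ the curves of a test plan on $X_w$ gives $\leq$.

\medskip

Our second contribution is a short deduction, from \eqref{eq:main}, that the Sobolev-to-Lipschitz property itself passes from $X$ to $X_w$ (Theorem \ref{thm:stl}). This was left open in \cite{GH18}, and it gives the second result of that paper with no transport construction. The last theorem of \cite{GH18} also asserts that $X_w$ is measured-length. We do not prove this clause, because it is false: Section \ref{se:ex} contains a compact doubling counterexample. That section is not used in the proofs of the two theorems.

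\bigskip

Let us indicate what is borrowed. The statement of Theorem \ref{thm:main}, the logarithmic cut-off at the end of its proof, and the Lebesgue point and doubling arguments in Theorem \ref{thm:stl} are from \cite{GH18}. Averaging in the real variable is used there too, and in \cite{Buffa}. Lemma \ref{le:closed} combines Fuglede's classical argument with a weak form of the existence of master test plans \cite{Pas}, \cite[Theorem A.2]{GN22}; we include its proof. An optimization over the ratio of the speeds in the two factors appears in \cite[Proposition 2.1]{ERSb}. For cartesian products of Dirichlet spaces, a tensorization result for the Sobolev-to-Lipschitz property is proved in \cite{DSS}. Our counterexample is a weighted variant of Laakso's construction \cite{Laakso}.

\section{Preliminaries}

\subsection{Metric measure spaces}

A metric measure space $(X,\d,\mm)$ is a complete separable metric space with a non-negative Borel measure that is finite on bounded sets. Curves are defined on $[0,1]$, and $e_s(\gamma):=\gamma_s$. The metric speed of an absolutely continuous curve is denoted by $|\dot\gamma_s|$, and $AC^2$ is the class of such curves with speed in $L^2(0,1)$. We write $\Lip(u)$ for the Lipschitz constant of $u$, and
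\[
\lip u(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{\d(x,y)},
\]
with value $0$ at isolated points. Balls are open.

\subsection{Sobolev functions}

\begin{definition}[Test plans and Sobolev space]
A test plan is a probability measure $\pi$ on $C([0,1],X)$, concentrated on $AC^2$, such that $\iint_0^1|\dot\gamma_s|^2\,\d s\,\d\pi<\infty$ and $(e_s)_\sharp\pi\leq C\mm$ for some $C$ and all $s$ (bounded compression).

A non-negative $G\in L^2(X)$ is a weak upper gradient of $f\in L^2(X)$ if
\begin{equation}\label{eq:wug}
\int|f(\gamma_1)-f(\gamma_0)|\,\d\pi\leq\iint_0^1G(\gamma_s)|\dot\gamma_s|\,\d s\,\d\pi\qquad\text{for every test plan }\pi.
\end{equation}
The space $W^{1,2}(X)$ consists of those $f$ having a weak upper gradient, and $|\D f|=|\D f|_X$ is the $\mm$-a.e.\ smallest one.
\end{definition}

Given a test plan $\pi$, let $\CC_\pi$ be the set of pairs $(f,G)\in L^2(X)\times L^2(X)$, $G\geq0$, such that $\pi$-a.e.\ $\gamma$ satisfies
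\begin{equation}\label{eq:curve}
f\circ\gamma\in W^{1,1}(0,1)\qquad\text{and}\qquad|(f\circ\gamma)'(s)|\leq G(\gamma_s)|\dot\gamma_s|\quad\text{for a.e. }s.
\end{equation}
By bounded compression, the choice of Borel representatives is irrelevant. We use only the following first facts of the theory, for which see \cite[Section 2.1]{GP20}.
\begin{itemize}
\item[(A)] $G$ is a weak upper gradient of $f$ if and only if $(f,G)\in\CC_\pi$ for every test plan $\pi$.
\item[(B)] $|\D f|$ is sublinear in $f$ and local, i.e.\ $|\D f|=|\D g|$ a.e.\ on $\{f=g\}$. Truncations of Sobolev functions are Sobolev. If $\chi$ is bounded and Lipschitz, then $|\D\chi|\leq\lip\chi$ and $|\D(\chi f)|\leq|\chi||\D f|+|f|\lip\chi$. These rules also hold for locally Sobolev functions.
\item[(C)] Conditioning a test plan on a set of curves of positive measure gives a test plan. So does restricting it to a subinterval of times and rescaling.
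\end{itemize}

\begin{lemma}\label{le:closed}
Each $\CC_\pi$ is closed in $L^2(X)\times L^2(X)$. Moreover, there is a countable family of test plans, independent of $f$ and $G$, which suffices in {\rm(A)}.
\end{lemma}
\begin{proof}
For $g\in L^2(X)$ we have $\iint_0^1|g(\gamma_s)|(1+|\dot\gamma_s|)\,\d s\,\d\pi\leq C_\pi\|g\|_{L^2}$. Thus, if $(f_n,G_n)\to(f,G)$, then along a subsequence and for $\pi$-a.e.\ $\gamma$ we have $f_n\circ\gamma\to f\circ\gamma$ and $G_n(\gamma)|\dot\gamma|\to G(\gamma)|\dot\gamma|$ in $L^1(0,1)$. Condition \eqref{eq:curve} is equivalent to
\begin{equation}\label{eq:weak}
\Big|\int_0^1\varphi'(s)f(\gamma_s)\,\d s\Big|\leq\int_0^1|\varphi(s)|\,G(\gamma_s)|\dot\gamma_s|\,\d s\qquad\forall\varphi\in C^1_c(0,1),
\end{equation}
which passes to the limit. So the complements of the sets $\CC_\pi$ are open in a separable metric space, and their union is the union of countably many of them.
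\end{proof}

\begin{remark}[Measurability]
Countably many $\varphi$ suffice in \eqref{eq:weak}. Hence \eqref{eq:curve} is a Borel condition, also in the presence of parameters, and we may apply Fubini's theorem to it.

Partial gradients have jointly Borel representatives. Indeed, $\bigcap_\pi\CC_\pi$ is convex and closed, hence weakly closed. So the sets $\{u:\||\D u|\|_{L^2}\leq n,\ \int\phi|\D u|\,\d\mm\leq c\}$, with $0\leq\phi\in L^2(X)$, are closed in $L^2(X)$. Therefore $u\mapsto|\D u|$ is weakly Borel, and by separability Borel, for the $L^2$ topology.
\end{remark}

\subsection{Product spaces}

From now on we work in the setting of \cite{GH18}.

\begin{assumption}
$(X,\d,\mm)$ is a metric measure space which is a length space, and $\mm$ has full support. $I\subset\R$ is a closed, possibly unbounded, interval with non-empty interior $\mathring I$. The functions $w_\d,w_\mm:I\to[0,\infty)$ are continuous and $\{w_\d=0\}\subset\{w_\mm=0\}$. Either $\mm(X)<\infty$ or $w_\d\equiv w_\mm\equiv1$.
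\end{assumption}

\begin{definition}[Warped product]
For a curve $\gamma=(\alpha,\beta)$ in $I\times X$ with absolutely continuous components put
\[
l_w[\gamma]:=\int_0^1\sqrt{|\dot\alpha_s|^2+w_\d^2(\alpha_s)|\dot\beta_s|^2}\,\d s.
\]
Let $\d_w(p,q)$ be the infimum of $l_w$ over the curves from $p$ to $q$. The space $X_w$ is the completion of the metric quotient of $(I\times X,\d_w)$, and $\mm_w$ is the image of $(w_\mm\LL)\times\mm$.
\end{definition}

For $w_\d\equiv w_\mm\equiv1$ this is the cartesian product $X_c$, with distance $\sqrt{|t-t'|^2+\d^2(x,x')}$.

Put $U:=\{w_\mm>0\}$. \emph{The letter $J$ always denotes a compact non-degenerate interval contained in $U$}. On $J$ both weights are bounded and bounded away from $0$.

The coordinate $t$ is $1$-Lipschitz on $X_w$, so short curves have almost constant $I$-component. Hence, as two points approach $(t_0,x_0)\in U\times X$, the ratio of their distance to $\sqrt{|t-t'|^2+w_\d^2(t_0)\d^2(x,x')}$ tends to $1$. The part of $X_w$ over $U$, which has full measure, is thus $U\times X$ with the product topology. A curve $\gamma=(\alpha,\beta)$ in it is absolutely continuous exactly when its components are, and then
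\begin{equation}\label{eq:speed}
|\dot\gamma_s|^2=|\dot\alpha_s|^2+w_\d^2(\alpha_s)|\dot\beta_s|^2\qquad\text{for a.e. }s.
\end{equation}
Also, each map $I\ni t\mapsto(t,x)$ is an isometric embedding.

Finally, if $u\in W^{1,2}(I,w_\mm\LL)$, then $u$ belongs to the classical space $W^{1,2}(J)$ for every $J$, and $|\D u|=|u'|$ a.e.\ on $U$. Indeed, testing with translations of subintervals of $J$ gives $|u'|\leq|\D u|$. Conversely, $|(\chi u)'|$ is an upper gradient of $\chi u$ for every Lipschitz $\chi$ with compact support in $U$, and locality applies.

\section{The results}

\subsection{Cartesian and warped products}

For a function $f$ on $X_w$ we write $f^{(t)}:=f(t,\cdot)$ and $f^{(x)}:=f(\cdot,x)$.

\begin{definition}[The spaces $\BL(X_w)$ and $\BL_0(X_w)$]
A function $f\in L^2(X_w)$ belongs to the Beppo Levi space $\BL(X_w)$ if:
\begin{itemize}
\item[i)] $f^{(x)}\in W^{1,2}(I,w_\mm\LL)$ for $\mm$-a.e.\ $x$; its derivative on $U$ is denoted by $\partial_tf(\cdot,x)$;
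\item[ii)] $f^{(t)}\in W^{1,2}(X)$ for a.e.\ $t\in U$; we put $|\D_Xf|(t,x):=|\D f^{(t)}|_X(x)$;
\item[iii)] $|\D f|_w:=\sqrt{|\partial_tf|^2+w_\d^{-2}|\D_Xf|^2}$ belongs to $L^2(X_w)$.
\end{itemize}
The norm is $(\|f\|_{L^2}^2+\||\D f|_w\|_{L^2}^2)^{1/2}$. Let $V$ be the subspace of functions which vanish over some open neighbourhood of $\{w_\mm=0\}$. Its closure is $\BL_0(X_w)$.
\end{definition}

One inclusion comes from curves along which only one coordinate moves.

\begin{proposition}\label{prop:incl}
We have $W^{1,2}(X_w)\subset\BL(X_w)$, and $|\partial_tf|\leq|\D f|_{X_w}$ a.e.\ for $f\in W^{1,2}(X_w)$.
\end{proposition}
\begin{proof}
Let $G:=|\D f|_{X_w}$, and let $\sigma$ be a test plan on $X$. Choose $\beta$ with law $\sigma$ and, independently, $t$ uniformly in $J$. The law of $s\mapsto(t,\beta_s)$ is a test plan on $X_w$. By (A), \eqref{eq:speed} and Fubini's theorem, $(f^{(t)},w_\d(t)G^{(t)})\in\CC_\sigma$ for a.e.\ $t\in J$. By Lemma \ref{le:closed} only countably many $\sigma$ have to be considered. Hence $f^{(t)}\in W^{1,2}(X)$ for a.e.\ $t\in U$, and $|\D_Xf|\leq w_\d G$.

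Now use the curves $s\mapsto(\alpha_s,x)$, where the law of $\alpha$ is a test plan on $(I,w_\mm\LL)$ and $x$ is independent, with law the normalized restriction of $\mm$ to a ball. The same argument gives $f^{(x)}\in W^{1,2}(I,w_\mm\LL)$ for a.e.\ $x$, and $|\partial_tf|\leq G$.
\end{proof}

Both inequalities in \eqref{eq:main} will follow from the next lemma. Notice that its exceptional set of curves $\beta$ does not depend on $\alpha$.

\begin{lemma}[Reduction to a rectangle]\label{le:rect}
Let $f\in\BL(X_w)$, fix $J$, and let $\sigma$ be a test plan on $X$. For $\sigma$-a.e.\ $\beta$ the function $F(t,s):=f(t,\beta_s)$ has the following properties.
\begin{itemize}
\item[a)] $F\in W^{1,1}(J\times(0,1))$, and almost everywhere
\[
\partial_tF(t,s)=\partial_tf(t,\beta_s),\qquad|\partial_sF(t,s)|\leq|\D_Xf|(t,\beta_s)|\dot\beta_s|.
\]
\item[b)] For every $\alpha\in AC^2([0,1],\R)$ and a.e.\ $r$ such that $r+\alpha$ takes values in $J$, the function $s\mapsto F(r+\alpha_s,s)$ belongs to $W^{1,1}(0,1)$, and
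\begin{equation}\label{eq:chain}
\frac{\d}{\d s}F(r+\alpha_s,s)=\dot\alpha_s\,(\partial_tF)(r+\alpha_s,s)+(\partial_sF)(r+\alpha_s,s).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
By bounded compression, for $\sigma$-a.e.\ $\beta$ the compositions of $f$, $\partial_tf$ and $|\D_Xf|$ with $(t,s)\mapsto(t,\beta_s)$ lie in $L^2(J\times(0,1))$, and for a.e.\ $s$ we have $F(\cdot,s)\in W^{1,2}(J)$ with derivative $\partial_tf(\cdot,\beta_s)$. By (A) and Fubini's theorem, for $\sigma$-a.e.\ $\beta$ and a.e.\ $t\in J$ we have $F(t,\cdot)\in W^{1,1}(0,1)$, with derivative bounded in modulus by $|\D_Xf|(t,\beta_s)|\dot\beta_s|$. This bound is integrable on the rectangle. Integration by parts along the lines gives (a).

Let $R$ be the open interval of those $r$ for which $r+\alpha$ takes values in the interior of $J$. We claim that \eqref{eq:chain} holds in the sense of distributions on $R\times(0,1)$. It holds, locally, for the mollifications of $F$. These converge to $F$ in $W^{1,1}_{loc}$, and their $t$-derivatives converge in $L^2_{loc}$. Since $\dot\alpha\in L^2$ and the shear $(r,s)\mapsto(r+\alpha_s,s)$ preserves Lebesgue measure, the identity passes to the limit. Both $F(r+\alpha_s,s)$ and the right-hand side of \eqref{eq:chain} are integrable on $R\times(0,1)$, so Fubini's theorem gives (b).
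\end{proof}

\begin{proposition}\label{prop:lower}
If $f\in W^{1,2}(X_w)$, then $|\D f|_w\leq|\D f|_{X_w}$ $\mm_w$-a.e.
\end{proposition}
\begin{proof}
Put $G:=|\D f|_{X_w}$ and $H:=w_\d\sqrt{G^2-|\partial_tf|^2}$, which makes sense by Proposition \ref{prop:incl}. We must show that $|\D_Xf|\leq H$.

Fix $J=[a,b]$, a test plan $\sigma$ on $X$, and rationals $\lambda\geq0$ and $0<\delta<(b-a)/4$. Let $\alpha:[0,1]\to[-\delta,\delta]$ be piecewise affine with $|\dot\alpha|=\lambda$. Choose $\beta$ with law $\sigma$ and, independently, $r$ uniformly in $[a+\delta,b-\delta]$. For either sign, the law of $s\mapsto(r\pm\alpha_s,\beta_s)$ is a test plan on $X_w$. Apply (A), \eqref{eq:speed} and \eqref{eq:chain}, and substitute $t=r\pm\alpha_s$. Using both signs, we find that for $\sigma$-a.e.\ $\beta$
\[
|\partial_sF(t,s)|+\lambda|\partial_tf(t,\beta_s)|\leq G(t,\beta_s)\sqrt{\lambda^2+w_\d^2(t)|\dot\beta_s|^2}
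\]
a.e.\ on $[a+2\delta,b-2\delta]\times(0,1)$. As $\lambda$ and $\delta$ range in countable sets, for $\sigma$-a.e.\ $\beta$ this holds a.e.\ on $J\times(0,1)$ for all $\lambda\geq0$ at once. The elementary identity
\[
\inf_{\lambda\geq0}\big(g\sqrt{\lambda^2+v^2}-\lambda p\big)=v\sqrt{g^2-p^2},\qquad 0\leq p\leq g,\quad v\geq0,
\]
now gives $|\partial_sF(t,s)|\leq H(t,\beta_s)|\dot\beta_s|$. Thus $(f^{(t)},H^{(t)})\in\CC_\sigma$ for a.e.\ $t\in J$. We conclude by letting $\sigma$ range over the countable family of Lemma \ref{le:closed}.
\end{proof}

\begin{proposition}\label{prop:upper}
If $f\in V$, then $f\in W^{1,2}(X_w)$ and $|\D f|_{X_w}\leq|\D f|_w$ $\mm_w$-a.e.
\end{proposition}
\begin{proof}
Let $\pi$ be a test plan on $X_w$. We must show that $(f,|\D f|_w)\in\CC_\pi$. Let $f$ vanish over the open set $\Omega\supset I\setminus U$. For each curve, $[0,1]$ is covered by finitely many overlapping intervals with rational endpoints, on each of which the $I$-component stays either in $\Omega$ or in a member of a fixed countable family of intervals $J$. Condition \eqref{eq:curve} can be checked on each time interval separately, and it is trivial over $\Omega$. By (C) we may therefore assume that $\pi$ is concentrated on curves $\gamma=(\alpha,\beta)$ in $J\times X$. The law of $\beta$ is then a test plan on $X$.

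Let $n\geq2$. For $r\in\frac1nJ$ the map $T(t):=r+(1-\frac1n)t$ sends $J$ into itself. On $J\times X$ define
\[
f_T(t,x):=f(Tt,x),\qquad G_T(t,x):=\sqrt{|\partial_tf|^2(Tt,x)+w_\d^{-2}(t)|\D_Xf|^2(Tt,x)},
\]
and elsewhere put $(f_T,G_T):=(f,|\D f|_w)$. Apply Lemma \ref{le:rect} with $(1-\frac1n)\alpha$ in place of $\alpha$. For $\pi$-a.e.\ $\gamma$ and a.e.\ $r\in\frac1nJ$ it gives $f_T\circ\gamma\in W^{1,1}(0,1)$ and
\[
|(f_T\circ\gamma)'(s)|\leq|\partial_tf|(T\alpha_s,\beta_s)|\dot\alpha_s|+|\D_Xf|(T\alpha_s,\beta_s)|\dot\beta_s|\leq G_T(\gamma_s)|\dot\gamma_s|,
\]
where the last step uses the Cauchy--Schwarz inequality and \eqref{eq:speed}. By Fubini's theorem we can fix one $r$, and so one map $T_n$, with $(f_{T_n},G_{T_n})\in\CC_\pi$.

The operators $g\mapsto g(T_n\cdot,\cdot)$ on $L^2(J\times X,\LL\times\mm)$ have norm at most $\sqrt2$. They converge to the identity on bounded continuous functions with bounded support, hence on every function. So $(f_{T_n},G_{T_n})\to(f,|\D f|_w)$ in $L^2\times L^2$, and $\CC_\pi$ is closed.
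\end{proof}

Collecting these facts we obtain the characterization of the Sobolev space.

\begin{theorem}\label{thm:main}
We have $\BL_0(X_w)\subset W^{1,2}(X_w)\subset\BL(X_w)$, and
\[
|\D f|_{X_w}=|\D f|_w\quad\mm_w\text{-a.e.},\qquad\text{for every }f\in W^{1,2}(X_w).
\]
The three spaces coincide in each of the following cases, where $Z:=\{w_\mm=0\}$:
\begin{itemize}
\item[i)] $Z$ is empty; in particular, $W^{1,2}(X_c)=\BL(X_c)$ for the cartesian product;
\item[ii)] $Z$ is non-empty and discrete, and $w_\mm\leq C\,{\rm dist}(\cdot,Z)$ for some constant $C$.
\end{itemize}
\end{theorem}
\begin{proof}
If $f_n\to f$ in $\BL(X_w)$, then $|\D f_n|_w\to|\D f|_w$ in $L^2$ by sublinearity. So the first inclusion follows from Proposition \ref{prop:upper} and Lemma \ref{le:closed}. The second inclusion and the inequality $\geq$ are Propositions \ref{prop:incl} and \ref{prop:lower}. For the inequality $\leq$, take a Lipschitz function $\chi(t)$ with compact support in $U$ and equal to $1$ on $J$. Then $\chi f\in V$, so Proposition \ref{prop:upper} and locality give the inequality on $J\times X$.

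In case (i) we have $V=\BL(X_w)$. In case (ii) the measure $\mm$ is finite. By truncation and a cut-off in $t$, it is enough to approximate a bounded $f\in\BL(X_w)$ which vanishes for $|t|>R$. Put
\[
\zeta_n(t):=0\vee\Big(2+\frac{\log{\rm dist}(t,Z)}{\log n}\Big)\wedge1.
\]
Then $\zeta_nf\in V$, $\zeta_n\to1$ on $U$, and $|\D(f-\zeta_nf)|_w\leq(1-\zeta_n)|\D f|_w+|f||\zeta_n'|$. If $Z$ has $N$ points in $[-R-1,R+1]$, then
\[
\int_{I\cap[-R,R]}|\zeta_n'|^2w_\mm\,\d t\leq\frac{2NC}{\log^2n}\int_{n^{-2}}^{n^{-1}}\frac{\d r}r=\frac{2NC}{\log n}.
\]
Together with dominated convergence, this shows that $\zeta_nf\to f$ in $\BL(X_w)$.
\end{proof}

\subsection{Sobolev-to-Lipschitz property}

\begin{definition}[Sobolev-to-Lipschitz property]
A metric measure space has this property if every $f\in W^{1,2}$ with $|\D f|\in L^\infty$ has a representative whose Lipschitz constant is $\||\D f|\|_{L^\infty}$.
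\end{definition}

Since $|\D f|\leq\Lip(f)$, only the upper bound on the Lipschitz constant ever needs proof. The property has a pointwise form, obtained by a standard cut-off.

\begin{lemma}\label{le:point}
Let $X$ have the Sobolev-to-Lipschitz property. If $u\in W^{1,2}(X)$ is Lipschitz, $g$ is continuous and $|\D u|\leq g$ a.e., then $\lip u\leq g$ everywhere.
\end{lemma}
\begin{proof}
Fix $x$ and $M>g(x)$, and choose $r>0$ with $g<M$ on $B_r(x)$. The function
\[
v:=\min\big\{|u-u(x)|,\ M(r-\d(x,\cdot))^+\big\}
\]
is Lipschitz with bounded support, and $|\D v|\leq M$ by locality. As $\mm$ has full support, $v$ is $M$-Lipschitz. Near $x$ it equals $|u-u(x)|$, so $\lip u(x)\leq M$.
\end{proof}

\begin{proposition}\label{prop:stl}
Assume that $w_\mm>0$ on $\mathring I$. If $X$ has the Sobolev-to-Lipschitz property, then so does $X_w$.
\end{proposition}
\begin{proof}
Let $f\in W^{1,2}(X_w)$ with $|\D f|_{X_w}\leq L$. By Proposition \ref{prop:lower},
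\begin{equation}\label{eq:bounds}
|\partial_tf|\leq L,\qquad|\D_Xf|\leq w_\d\sqrt{L^2-|\partial_tf|^2}\qquad\text{a.e. on }\mathring I\times X.
\end{equation}
We may thus assume that $f^{(x)}$ is $L$-Lipschitz for a.e.\ $x$. For a.e.\ $t$ the function $f^{(t)}$ has an $Lw_\d(t)$-Lipschitz representative. The representatives at two such values $t,t'$ differ by at most $L|t-t'|$ a.e., hence everywhere. Extending by continuity in $t$, we get a representative of $f$ on $\mathring I\times X$ with
\begin{equation}\label{eq:rough}
|f(t,x)-f(t',x')|\leq L|t-t'|+Lw_\d(t)\d(x,x').
\end{equation}

To obtain the sharp constant we average in $t$. For $[t,t+h]\subset\mathring I$ put
\[
f_h(t,x):=\frac1h\int_t^{t+h}f(r,x)\,\d r,\qquad W_h(t):=\max_{[t,t+h]}w_\d.
\]
The derivative $\partial_tf_h(t,x)=(f(t+h,x)-f(t,x))/h$ is jointly continuous. Averaging \eqref{eq:wug}, and then using \eqref{eq:bounds} and the concavity of $p\mapsto\sqrt{L^2-p^2}$, we get for every such $t$
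\[
|\D f_h^{(t)}|_X\leq\frac1h\int_t^{t+h}|\D_Xf|(r,\cdot)\,\d r\leq W_h(t)\sqrt{L^2-|\partial_tf_h|^2(t,\cdot)}\qquad\mm\text{-a.e.}
\]
By Lemma \ref{le:point}, the right-hand side bounds $\lip f_h^{(t)}$ at every point of $X$.

Let $\gamma=(\alpha,\beta)$ be an absolutely continuous curve in $\mathring I\times X$. For small $h$ the function $f_h\circ\gamma$ is absolutely continuous, by \eqref{eq:rough}. Split its increment between times $s$ and $s'$ at the point $(\alpha_s,\beta_{s'})$. The continuity of $\partial_tf_h$ and the Cauchy--Schwarz inequality give, for a.e.\ $s$,
\[
|(f_h\circ\gamma)'(s)|\leq|\partial_tf_h|(\gamma_s)|\dot\alpha_s|+\lip f_h^{(\alpha_s)}(\beta_s)|\dot\beta_s|\leq L\sqrt{|\dot\alpha_s|^2+W_h^2(\alpha_s)|\dot\beta_s|^2}.
\]
Integrating and letting $h\downarrow0$ we obtain $|f(\gamma_1)-f(\gamma_0)|\leq L\,l_w[\gamma]$.

The same bound holds if only the endpoints of $\gamma$ lie in $\mathring I\times X$: truncate $\alpha$ to compact intervals exhausting $\mathring I$ and use the continuity of $w_\d$. Hence $f$ is $L$-Lipschitz for $\d_w$ on $\mathring I\times X$. This set has full measure, and $f$ extends to an $L$-Lipschitz function on $X_w$.
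\end{proof}

We now recall the hypotheses used in \cite{GH18}. We write $\mm_B:=\mm(B)^{-1}\mm|_B$.

\begin{definition}[a.e.\ locally doubling and measured-length spaces]
The space $X$ is a.e.\ locally doubling if a.e.\ point has a neighbourhood $O$ and constants $C,R>0$ such that $\mm(B_{2r}(y))\leq C\mm(B_r(y))$ for all $y\in O$ and $r<R$.

It is measured-length if there is a Borel set $A$ of full measure such that for all $x_0,x_1\in A$ there are $\eps>0$ and a weakly Borel family of test plans $\pi^{\eps_0,\eps_1}$, $\eps_0,\eps_1\in(0,\eps]$, with
\[
(e_i)_\sharp\pi^{\eps_0,\eps_1}=\mm_{B_{\eps_i}(x_i)}\quad(i=0,1),\qquad\limsup_{\eps_0,\eps_1\downarrow0}\iint_0^1|\dot\gamma_s|^2\,\d s\,\d\pi^{\eps_0,\eps_1}\leq\d^2(x_0,x_1).
\]
\end{definition}

\begin{theorem}\label{thm:stl}
Assume that $w_\mm>0$ on $\mathring I$. The Sobolev-to-Lipschitz property and the a.e.\ local doubling property each pass from $X$ to $X_w$. If $X$ is a.e.\ locally doubling and measured-length, then $X_w$ has both of these properties.
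\end{theorem}
\begin{proof}
The first property is covered by Proposition \ref{prop:stl}. Near a point of $\mathring I\times X$, the distance $\d_w$ and the measure $\mm_w$ are comparable to the cartesian ones. So, where $\mm$ is locally doubling, $\mm_w(B_r(t,x))$ is locally uniformly comparable to $r\,\mm(B_r(x))$ for small $r$. This gives the second property.

Finally, let $X$ be a.e.\ locally doubling and measured-length, and let $u\in W^{1,2}(X)$ satisfy $|\D u|\leq L$. The Lebesgue differentiation theorem holds whenever $\limsup_{r\downarrow0}\mm(B_{2r}(x))/\mm(B_r(x))<\infty$ a.e.\ \cite[Section 3.4]{HKST}, so a.e.\ point is a Lebesgue point of $u$. For two such points $x_0,x_1\in A$, apply \eqref{eq:wug} to $\pi^{r,r}$ and let $r\downarrow0$. This gives $|u(x_1)-u(x_0)|\leq L\d(x_0,x_1)$. Hence $X$ has the Sobolev-to-Lipschitz property, and so does $X_w$.
\end{proof}

In particular the theorem can be iterated to treat multiple warped products.

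\subsection{Measured-length property}\label{se:ex}

It remains to explain why Theorem \ref{thm:stl} does not state that $X_w$ is measured-length. The argument for this in \cite{GH18} superposes plans $\pi^{\eps_0,\eps_1}$ with varying radii. It requires their compression constants to be integrable along the superposition, since the integral $\int_0^1u^{-1}$ used there must be finite. The definition gives no such control, and the conclusion can fail.

\begin{proposition}
There is a compact, doubling, measured-length length space $X$ such that the cartesian product $[0,1]\times X$ is not measured-length.
\end{proposition}
\begin{proof}
\textbf{Step 1: the space.} Define powers of $2$ by
\[
\ell_1:=\tfrac18,\qquad N_j:=\ell_j^{-j},\qquad\eta_j:=\ell_j/N_j,\qquad\ell_{j+1}:=\eta_j/8.
\]
On $K_j:=\{-N_j,\dots,N_j\}$ let $\rho_j$ be the probability measure with $\rho_j(k)$ proportional to $1+k^2$. These measures are doubling uniformly in $j$, and $\rho_j(0)\leq CN_j^{-3}$.

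Consider pairs $(x,a)\in(\R/\Z)\times\prod_jK_j$, and call $a_j$ the $j$-th label. The points $(2i+1)\eta_j$ of the circle are the \emph{gates of level $j$}. At such a gate the $j$-th label may switch between $k$ and $k+1$, provided $k\equiv i\pmod 2$. No gate has two levels, and distinct gates of level at most $j$ are at least $\eta_j$ apart.

Let $\d((x,a),(y,b))$ be the infimum of the lengths of the paths from $x$ to $y$ in the circle along which each $a_j$ can be turned into $b_j$ by finitely many switches. Let $X$ be the metric quotient, and let $\mm$ be the image of $\LL\times\prod_j\rho_j$. Points are identified only over the gates, a negligible set. Changing a label by $n$ takes $n$ gates of alternating parity, whence:
\begin{itemize}
\item[(S1)] A path whose lift to $\R$ sweeps an interval of length $2(n+1)\eta_j$ allows every change of the $j$-th label by at most $n$. In particular, a sweep of length $8\ell_k$ allows all changes at all levels $j\geq k$.
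\item[(S2)] A change of the $j$-th label by $n\geq2$ requires length at least $2(n-1)\eta_j\geq n\eta_j$.
\item[(S3)] A path allowing some change of the $j$-th label by $n$ allows all its changes by less than $n$.
\end{itemize}
By construction $X$ is a length space. By (S1) the quotient map is continuous, so $X$ is compact.

\textbf{Step 2: doubling.} Fix $p=(x,a)$ and let
\[
Q_r:=\{(y,b):|y-x|\leq r,\ \ \eta_j|b_j-a_j|\leq r\ \ \forall j\}.
\]
By (S1), a sweep of length $4r$ shows that $Q_r\subset B_{10r}(p)$. The $j$-th factors of $Q_r$ and $Q_{2r}$ differ only if $\eta_j/2\leq r<2\ell_j$, which happens for at most one $j$. Thus $\mm(Q_{2r})\leq C\mm(Q_r)$.

By (S2), a point of $B_r(p)$ violates the $j$-th constraint of $Q_r$ only if $|b_j-a_j|=1$, $\eta_j>r$, and a gate of level $j$ lies at distance less than $r$ from $x$. At most two levels meet the last two conditions, so $\mm(B_r(p))\leq C\mm(Q_r)$. Therefore $\mm$ is doubling. In particular there are $c,q>0$ with $\mm(B_r(p))\geq cr^q$ for $r\leq1$.

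\textbf{Step 3: $X$ is measured-length.} We first claim that
\begin{equation}\label{eq:sat}
\text{if }r>32\ell_k,\text{ then membership of }(y,b)\text{ in }B_r(p)\text{ does not depend on }(b_j)_{j\geq k}.
\end{equation}
Take an admissible path of length less than $r$ from $p$ to $(y,b)$. If it sweeps an interval of length $8\ell_k$, use (S1). Otherwise it meets at most one gate of level less than $k$. Replace it by a path which goes to that gate, if any, sweeps a length $8\ell_k$ back and forth, and goes to $y$. The new length is at most $32\ell_k$, and (S1) applies again.

Given $p_0,p_1\in X$ and $\eps_0,\eps_1>0$, take the least $k$ with $32\ell_k<\min\{\eps_0,\eps_1\}$. The construction with only the levels $j<k$ yields a finite connected metric graph $\Gamma$, whose measure is comparable to $\mathcal H^1$. By \eqref{eq:sat}, $B_{\eps_i}(p_i)$ is the preimage of a ball of radius $\eps_i$ in $\Gamma$. Choose $z_0,z_1$ independently according to the normalized measures of these two balls of $\Gamma$, and join them by a constant speed geodesic $\gamma$, selected in a Borel way.

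This plan has bounded compression. Indeed, fix $z_1$ and $s\leq\frac12$. The function $\d_\Gamma(\cdot,z_1)$ has slope $\pm1$ and is at most two-to-one on each edge. So the law of $\d_\Gamma(\gamma_s,z_1)=(1-s)\d_\Gamma(z_0,z_1)$ has density bounded uniformly in $s$ and $z_1$. Hence $\gamma_s$ lies in a Borel set $E$ with probability at most $C\mathcal H^1(E)$. The case $s\geq\frac12$ is symmetric.

Now append independent labels $(b_j)_{j\geq k}$, constant in time, with law $\prod_{j\geq k}\rho_j$. We obtain a test plan on $X$ with the required marginals and with speed at most $\d(p_0,p_1)+\eps_0+\eps_1$. It is weakly Borel in $(\eps_0,\eps_1)$ by Fubini's theorem.

\textbf{Step 4: the product is not measured-length.} Suppose it is. By the Borel--Cantelli lemma, a.e.\ $p=(x,a)$ satisfies $a_j\geq N_j/2$ for infinitely many $j$. So for some such $p$ there is a test plan joining the normalized measures of two balls $B_{\eps_i}(t_i,p)\subset(0,1)\times X$ with $\eps_0<\eps_1$. Let $v_0\leq v_1$ be the masses of these balls. The projection of the plan is a test plan on $X$ whose initial and final densities are $\phi_i(\d(p,\cdot))$, where
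\[
\phi_i(r):=\frac2{v_i}\sqrt{(\eps_i^2-r^2)^+}.
\]
Put $\psi:=\phi_0-\phi_1$. Since $v_0\eps_0<v_1\eps_1$, we have $-\psi'(r)\geq cr$ for small $r$. Here and below $c,C>0$ do not depend on $j$. Consider
\[
\Delta_j:=\int\sgn(b_j)\,\psi(\d(p,\cdot))\,\d\mm=-\int_0^\infty\psi'(r)\Phi_j(r)\,\d r,\qquad\Phi_j(r):=\int_{B_r(p)}\sgn(b_j)\,\d\mm.
\]
Suppose that $a_j\geq N_j/2$. By (S3), replacing a negative $b_j$ by $-b_j$ keeps a point in $B_r(p)$, so $\Phi_j\geq0$. By \eqref{eq:sat}, $\Phi_j(r)=0$ for $r>32\ell_j$. By (S2), $\Phi_j(r)=\mm(B_r(p))$ for $r\leq\ell_j/2$. Hence
\begin{equation}\label{eq:low}
\Delta_j\geq c\,\ell_j^{q+2}\qquad\text{for infinitely many }j.
\end{equation}

On the other hand, define $u_j(y,b):=\sgn(b_j)$ if $b_j\neq0$. If $b_j=0$, let $u_j$ be the piecewise affine function of $y$ interpolating the values $(-1)^i$ at the gates $(2i+1)\eta_j$. Switches do not alter $u_j$, so it is an $\eta_j^{-1}$-Lipschitz function on $X$. By locality $|\D u_j|=0$ a.e.\ on $\{b_j\neq0\}$. Applying \eqref{eq:wug} to $u_j$ and the projected plan we get
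\[
|\Delta_j|\leq C\rho_j(0)+C\||\D u_j|\|_{L^2}\leq C\eta_j^{-1}N_j^{-3/2}=C\ell_j^{j/2-1}.
\]
For large $j$ this contradicts \eqref{eq:low}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS14a} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014).

\bibitem{AGS14b} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).

\bibitem{APS15} L.~Ambrosio, A.~Pinamonti, G.~Speight, \emph{Tensorization of Cheeger energies, the space $H^{1,1}$ and the area formula for graphs}, Adv. Math. 281 (2015).

\bibitem{Buffa} V.~Buffa, \emph{Time-smoothing for parabolic variational problems in metric measure spaces}, arXiv:2002.00093.

\bibitem{DSS} L.~Dello Schiavo, K.~Suzuki, \emph{Persistence of Rademacher-type and Sobolev-to-Lipschitz properties}, arXiv:2309.10733.

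\bibitem{DPG16} G.~De Philippis, N.~Gigli, \emph{From volume cone to metric cone in the nonsmooth setting}, Geom. Funct. Anal. 26 (2016).

\bibitem{ERSa} S.~Eriksson-Bique, T.~Rajala, E.~Soultanis, \emph{Tensorization of $p$-weak differentiable structures}, arXiv:2206.05046.

\bibitem{ERSb} S.~Eriksson-Bique, T.~Rajala, E.~Soultanis, \emph{Tensorization of quasi-Hilbertian Sobolev spaces}, arXiv:2209.03040.

\bibitem{GGN} S.~Ghinassi, V.~Giri, E.~Negrini, \emph{A step towards the tensorization of Sobolev spaces}, arXiv:2305.05804.

\bibitem{GH18} N.~Gigli, B.-X.~Han, \emph{Sobolev spaces on warped products}, J. Funct. Anal. 275 (2018). References are to the text of arXiv:1512.03177.

\bibitem{GN22} N.~Gigli, F.~Nobili, \emph{A first-order condition for the independence on $p$ of weak gradients}, J. Funct. Anal. 283 (2022), 109686.

\bibitem{GP20} N.~Gigli, E.~Pasqualetto, \emph{Lectures on Nonsmooth Differential Geometry}, Springer, 2020.

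\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, J.~Tyson, \emph{Sobolev Spaces on Metric Measure Spaces: An Approach Based on Upper Gradients}, Cambridge University Press, 2015.

\bibitem{Laakso} T.~Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. 10 (2000).

\bibitem{Pas} E.~Pasqualetto, \emph{Testing the Sobolev property with a single test plan}, arXiv:2006.03628.

\end{thebibliography}

\end{document}
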